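\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{\mathsf{ex}}
\DeclareMathOperator{\conv}{\mathsf{conv}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Ergodic measures and the shape of the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
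We determine the Choquet simplices which occur as the set of invariant
measures of a topological dynamical system whose ergodic measures are all
isomorphic. They are the simplices admitting a separable, lower semicontinuous
Kantorovich metric, and on them the common isomorphism type can be any ergodic
automorphism of positive entropy. Every other simplex forces continuum many
types. We also characterize, on all simplices, the realizable assignments of
Bernoulli shifts. Finally, the Poulsen simplex forces ergodic measures of
infinite rank, which answers a question of Downarowicz, Gutman and Huczek.
\end{abstract}

\section{Introduction}

Consider a continuous map $T$ of a compact metric space $X$. Its invariant
Borel probability measures form a metrizable Choquet simplex $\CM_T(X)$, with
the ergodic measures as extreme points. An \emph{assignment} on an abstract
simplex $K$ is a choice of an ergodic system $\Psi(e)$ for every extreme point
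$e\in\ex K$. It is \emph{realized} by $(X,T)$ if some affine homeomorphism of
$K$ onto $\CM_T(X)$ sends each $e$ to a measure isomorphic to $\Psi(e)$. The
central problem of the subject is to tell which assignments are realizable
(see \cite{DGH,DJLQ}). For the one-point simplex it is settled by the
Jewett--Krieger Theorem. The simplest assignments on a general simplex are the
constant ones, which leads to the following question:
\begin{itemize}
\item over which simplices does the Jewett--Krieger Theorem hold, that is, on
which simplices can all ergodic measures be isomorphic to one given system?
\end{itemize}

Earlier results suggest that the shape of the simplex should not matter. Every
simplex occurs for a minimal subshift \cite{D91}. Every aperiodic assignment
is realizable when $\ex K$ is countable \cite{KO06,D08}, and the theorem of
Downarowicz, Jin, Lusky and Qiao \cite{DJLQ} covers the constant aperiodic
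assignments when $\ex K$ is $\sigma$-compact and zero-dimensional. The known
obstructions concern the regularity of an invariant: both entropy \cite{DS03}
and rank \cite{DGH} are functions of Young class LU on the simplex.%
\footnote{That is, limits of nondecreasing sequences of upper semicontinuous
functions.}
Every constant assignment, on every simplex, satisfies these two conditions.

\smallskip
We will show that the shape of the simplex is an obstruction, and we will
identify it exactly. Call $K$ \emph{thin} if $\ex K$ carries a bounded
separable metric whose Kantorovich extension to $K$ is lower semicontinuous
(Definition~\ref{def:thin}). This is a property of the convex set alone. Our
main result, Theorem~\ref{thm:main}, is the following dichotomy.
\begin{quote}
\emph{If $K$ is thin, then for every ergodic automorphism $S$ of positive
entropy there is a Cantor minimal system with simplex $K$ whose ergodic
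measures are all isomorphic to $S$. If $K$ is not thin, then every topological
dynamical system with simplex $K$ has continuum many pairwise nonisomorphic
ergodic measures.}
\end{quote}
On the way we solve the realization problem for all assignments whose values
are Bernoulli shifts. Such an assignment is realizable if and only if the
simplex is thin and the prescribed entropies form a possible entropy function
(Theorem~\ref{thm:bern}).

Simplices with $\sigma$-compact extreme boundary are thin, and so are some
others. The Poulsen simplex, whose extreme points are dense, is not, and for it
we prove more. Whenever the ergodic measures are dense in a nontrivial closed
face, they represent continuum many Kakutani classes, and continuum many of
them have infinite rank (Theorem~\ref{thm:poulsen}).%
\footnote{This is not an effect of entropy, since every simplex occurs for a
system of entropy zero \cite{DS03}.}
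Downarowicz, Gutman and Huczek \cite{DGH} asked whether class LU and additivity
over the ergodic components characterize rank functions. It follows that they
do not. We also answer the other question of \cite{DGH} in the negative. For
constant assignments of entropy zero we prove that thinness is necessary, but
not that it is sufficient.

The closest earlier idea is Vershik's iterated Kantorovich metric on a
projective limit of simplices, with its criterion of standardness \cite{V15}.
There the projective system is given, and the relevant condition is
compactness. Here the system has to be produced from the simplex, assuming
only separability. We do this by a minimax argument, in the spirit of
Grothendieck's theorem that a separable dual space with the approximation
property has the metric approximation property. The argument for the Poulsen
simplex is an abstract form of Feldman's construction \cite{F76} of a system
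which is not loosely Bernoulli.

\section{Preliminaries}

A \emph{simplex} is always a nonempty metrizable Choquet simplex. We write
$A(K)$ for the continuous affine functions on $K$, and $\xi_p$ for the
probability measure on $\ex K$ with barycenter $p$. For a finite set
$L\subset\ex K$ we identify the face $\conv L$ with the set of probability
vectors on $L$. We fix functions $\gamma_i\in A(K)$ which separate points and
satisfy $0\le\gamma_i\le2^{-i}$. Then
$\|p-q\|=\sup_i|\gamma_i(p)-\gamma_i(q)|$ is a convex metric inducing the
topology of $K$. Upper and lower semicontinuity are abbreviated u.s.c.\ and
l.s.c. The following facts are standard (see \cite{A71}).
\begin{enumerate}
\item[(S1)] Bounded convex l.s.c.\ functions on $K$, or on $K\times K$, satisfy
Jensen's inequality. A bounded affine u.s.c.\ function $u$ is the limit of a
strictly decreasing sequence in $A(K)$, hence $u(p)=\int u\,d\xi_p$.
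\item[(S2)] (Edwards) If $u\le v$, where $u$ is convex u.s.c.\ and $v$ is
concave l.s.c., then some $f\in A(K)$ satisfies $u\le f\le v$. Note that a
nonnegative function vanishing outside $\ex K$ is convex.
\item[(S3)] (Riesz decomposition) If $f,f_1,\dots,f_n\in A(K)$ are nonnegative
and $f\le\sum f_i$, then $f=\sum f_i'$ with $f_i'\in A(K)$ and
$0\le f_i'\le f_i$.
\item[(S4)] If $u,v$ are bounded, affine and u.s.c., then so is
$p\mapsto\int\max\{u,v\}\,d\xi_p$.
\end{enumerate}

\begin{defn}
A function $h:K\to[0,\infty]$ is \emph{admissible} if it is the limit of a
nondecreasing sequence of nonnegative bounded affine u.s.c.\ functions.
\end{defn}

The entropy function of any topological dynamical system is admissible. To see
this, take refining clopen partitions in a faithful principal zero-dimensional
extension \cite{DH12}. Conversely, every admissible function is an entropy
function \cite{DS03}. Logarithms are to base $2$.

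A \emph{Cantor minimal system} is a minimal homeomorphism of the Cantor set.
Downarowicz proved that a closed face without periodic measures in a
zero-dimensional system is realized, with its assignment, by a minimal
zero-dimensional system (\cite[Theorem~4.1]{D08} together with \cite{D06}). We
use this in the following form.

\begin{thm}[Downarowicz]\label{thm:face}
Let $\Phi$ be a continuous affine injection of a simplex $K$ into the invariant
measures of a homeomorphism of a compact zero-dimensional metric space. If
$\Phi(e)$ is ergodic and nonatomic for every $e\in\ex K$, then the assignment
$e\mapsto\Phi(e)$ is realized by a Cantor minimal system.
\end{thm}

A system is \emph{Bernoulli} if it is isomorphic to a nontrivial two-sided
i.i.d.\ process, of finite or infinite entropy. By Ornstein's theory
\cite{O74}, entropy classifies Bernoulli systems. Moreover, a nontrivial system
is Bernoulli if it is a factor of a Bernoulli system, or a $\bar d$-limit of
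Bernoulli processes on a finite alphabet, or if it is generated by an
increasing sequence of Bernoulli factors. By Austin's weak Pinsker theorem
\cite{Au18}, every ergodic automorphism of positive entropy is isomorphic to a
product $S'\times B$ with $B$ Bernoulli.

Finally, let $(X,T)$ be a Cantor minimal system. The visits to a nonempty
clopen set cut all orbits into \emph{segments} of bounded length, and by
shrinking the set we make all segments as long as we wish. If $\varphi$ is
continuous and $\int\varphi\,d\mu>0$ for all $\mu\in\CM_T(X)$, then $\varphi$
has positive sum over every sufficiently long segment. The functions
$\mu\mapsto\int\varphi\,d\mu$, with $\varphi$ locally constant, are uniformly
dense in $A(\CM_T(X))$. So the strictly decreasing sequence in (S1) can be
chosen among them.

\section{Thin simplices}

\begin{defn}\label{def:thin}
A \emph{transport metric} on a simplex $K$ is a metric
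$\rho:K\times K\to[0,1]$ which is l.s.c.\ and satisfies
\begin{equation}\label{eq:transport}
\rho(p,q)=\inf\Bigl\{\int\rho\,d\pi:\ \pi\text{ is a coupling of }\xi_p
\text{ and }\xi_q\Bigr\}.
\end{equation}
The simplex is \emph{thin} if it admits a transport metric in which $\ex K$ is
separable.
\end{defn}

Apart from this separability, all topological notions refer to the original
topology of $K$. Every simplex has a transport metric, namely the total
variation distance between $\xi_p$ and $\xi_q$, so the content of the
definition lies in separability.

By \eqref{eq:transport}, a transport metric is convex on $K\times K$, and
$\rho(p,e)=\int\rho(c,e)\,d\xi_p(c)$ for $e\in\ex K$. It is dominated by the
total variation distance, so it is continuous on each finite-dimensional face.
Furthermore, for every continuous map $\psi$ of $K$ into a metric space and
every $\eta>0$ there is a constant $C$ with
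\begin{equation}\label{eq:dominate}
\operatorname{dist}(\psi(p),\psi(q))\le\eta+C\rho(p,q)\qquad(p,q\in K).
\end{equation}
Indeed, $\rho$ is bounded away from zero on the compact set where the left
side is at least $\eta$.

The next lemma shows how transport metrics arise in dynamics (for the
decomposition formula used in its proof, compare \cite{Z15}).

\begin{lem}\label{lem:necessary}
Let $(X,T)$ be a topological dynamical system such that $\CM_T(X)$ is not thin.
Then there is a Cantor set of ergodic measures which contains only countably
many factors of any given measure-preserving system.
\end{lem}

\begin{proof}
Let $d\le1$ be a metric on $X$. Define $\bar d(\mu,\nu)$ as the minimum of
$\int d(x,y)\,d\lambda$ over all joinings $\lambda$ of $\mu$ and $\nu$. This is
the usual version of Ornstein's metric. It is convex, and it is l.s.c.\ because
a limit of joinings is a joining. Jensen's inequality gives ``$\le$'' in
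\eqref{eq:transport}. The ergodic components of an optimal joining have ergodic
marginals, and the distribution of the pair of marginals is a coupling of
$\xi_\mu$ and $\xi_\nu$. This gives ``$\ge$''. Thus $\bar d$ is a transport
metric, and the Polish space $E=\ex\CM_T(X)$ is not $\bar d$-separable.

Choose $\eps>0$ such that $E$ is not a countable union of sets of
$\bar d$-diameter at most $\eps$. Remove from $E$ all open subsets which are
such unions. By the Lindel\"of property a nonempty closed subset remains, and
each of its nonempty relatively open subsets has $\bar d$-diameter larger than
$\eps$. Since the condition $\bar d>\eps$ is open, repeated splitting of open
sets produces a Cantor set in $E$ whose points are at mutual
$\bar d$-distances larger than $\eps$.

Now let $(\Omega,m,S)$ be a system on a standard probability space. The
equivariant maps $\phi:\Omega\to X$ form a separable space for the distance
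$\int d(\phi,\phi')\,dm$, and this distance dominates $\bar d(\phi m,\phi'm)$.
Hence only countably many measures $\phi m$ belong to our Cantor set.
\end{proof}

We now give examples of thin simplices.

\begin{lem}\label{lem:sigma}
If $\ex K$ is $\sigma$-compact, then $K$ is thin.
\end{lem}

\begin{proof}
Let compact sets $E_j$ increase to $\ex K$. We choose $f_j\in A(K)$
inductively, writing
\[
\rho_j(p,q)=\max\bigl\{\|p-q\|,\ |f_1(p)-f_1(q)|,\dots,|f_j(p)-f_j(q)|\bigr\}.
\]
Let $\CL_j$ be the set of functions $K\to[0,1]$ which are $1$-Lipschitz for
$\rho_j$. These sets increase with $j$ and are compact in the uniform norm. At
step $j$ we pick some $\varphi_j\in\CL_{j-1}$, and by (S2) we find $f_j$
between $\varphi_j1_{E_j}$ and $1-(1-\varphi_j)1_{E_j}$. So $0\le f_j\le1$, and
$f_j=\varphi_j$ on $E_j$. By a diagonal enumeration we arrange that every
member of every $\CL_i$ is a uniform cluster point of the sequence
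$(\varphi_j)$.

The metric $\rho=\sup_j\rho_j$ is convex and l.s.c. On $E_n$ we have
$\rho_j=\rho_{j-1}$ for all $j\ge n$. Hence $\rho$ is continuous on $E_n$, and
$\ex K$ is $\rho$-separable. Jensen's inequality gives ``$\le$'' in
\eqref{eq:transport}. Each $\varphi\in\CL_i$ is, on $\ex K$, the pointwise
limit of a subsequence of $(f_j)$, so
$\int\varphi\,d\xi_p-\int\varphi\,d\xi_q\le\rho(p,q)$. By
Kantorovich--Rubinstein duality, some coupling $\pi_i$ of $\xi_p$ and $\xi_q$
satisfies $\int\rho_i\,d\pi_i\le\rho(p,q)$. A cluster point $\pi$ of $(\pi_i)$
is a coupling with $\int\rho\,d\pi\le\rho(p,q)$.
\end{proof}

\begin{exam}\label{ex:comb}
The converse fails, as a simplex of Bishop--de Leeuw type \cite{BL59} shows.
Let $x_1,x_2,\dots$ be the rationals in $[0,1]$. Let $W$ be the compact plane
set consisting of $[0,1]\times\{0\}$ and the points $x_i^\pm=(x_i,\pm1/i)$.
Let $K$ be the set of functionals induced by probability measures on the space
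\[
\{f\in C(W):\ 2f(x_i,0)=f(x_i^+)+f(x_i^-)\text{ for all }i\}.
\]
Each of them is induced by a measure on $W_0=W\setminus\{(x_i,0):i\ge1\}$,
obtained by splitting the mass at $(x_i,0)$. This measure is unique, because
the above space contains the continuous functions of the first coordinate and
the functions $1_{\{x_i^+\}}-1_{\{x_i^-\}}$. Thus $K$ is a simplex containing a
homeomorphic copy of $W$, and $\ex K=W_0$. This set is not $\sigma$-compact, as
the irrationals are closed in it.

For distinct $w,w'\in W$ with first coordinates $x,x'$ put
\[
\rho_i(w,w')=\min\Bigl\{1,\Bigl|\frac1{x-x_i}-\frac1{x'-x_i}\Bigr|\Bigr\},
\]
with the value $1$ if $x_i\in\{x,x'\}$. Then $\rho=\sum_i2^{-i}\rho_i$ is an
l.s.c.\ metric on $W$. It is continuous on the irrationals, hence separable.
Extend it from $W_0$ to $K$ by \eqref{eq:transport}. Suppose that $p_n\to p$
and $q_n\to q$. Nearly optimal couplings for $(p_n,q_n)$ accumulate at a measure
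on $W\times W$ whose marginals induce $p$ and $q$, and whose cost is at most
$\liminf\rho(p_n,q_n)$. Replace each $(x_i,0)$ by $x_i^\pm$, using the same
fair random sign in both coordinates. This does not increase the cost, and it
yields a coupling of $\xi_p$ and $\xi_q$. So the extension is l.s.c., and $K$
is thin.
\end{exam}

By a theorem of Lazar and Lindenstrauss \cite{LL71}, every simplex is a
projective limit of finite-dimensional ones. The essential point of this paper
is that for a thin simplex the bonding maps can be made almost nonexpanding.
In the next two lemmas $\rho$ is a transport metric in which $\ex K$ is
separable.

\begin{lem}\label{lem:approx}
For every finite set $F\subset\ex K$ and every $\eps>0$ there exist a finite
set $L\subset\ex K$ and a continuous affine map $D:K\to\conv L$ such that, for
all $p,q\in K$ and $a\in F$,
\[
\|Dp-p\|<\eps,\qquad\rho(Da,a)<\eps,\qquad\rho(Dp,Dq)<\rho(p,q)+\eps.
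\]
\end{lem}

\begin{proof}
Let $\CD$ be the convex set of all continuous affine maps of $K$ into faces
$\conv L$ with $L\subset\ex K$ finite. We first show that every Borel
probability measure $m$ on $K$ satisfies
\begin{equation}\label{eq:mean}
\inf_{D\in\CD}\int\rho(Dp,p)\,dm(p)=0.
\end{equation}
Put $\xi=\int\xi_p\,dm(p)$ and fix $\eta>0$. Since $\rho$-balls are Borel sets
and $\ex K$ is $\rho$-separable, there are disjoint nonempty compact sets
$E_1,\dots,E_r\subset\ex K$, of $\rho$-diameter at most $\eta$, whose union has
$\xi$-measure larger than $1-\eta$. By (S2) we can choose, successively for
$i<r$, functions $f_i\in A(K)$ with
\[
1_{E_i}\le f_i\le1-f_1-\dots-f_{i-1}-1_{E_{i+1}\cup\dots\cup E_r}.
\]
Put $f_r=1-\sum_{i<r}f_i$. The functions $f_i$ are nonnegative, their sum is
$1$, and $f_i=1$ on $E_i$. Pick $c_i\in E_i$ and let $Dp=\sum_if_i(p)c_i$. Then
$\rho(De,e)\le\eta$ on each $E_i$. By Jensen's inequality the integral in
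\eqref{eq:mean} is at most $\int\rho(De,e)\,d\xi(e)\le2\eta$.

Now consider the function
\[
V_D(p,q)=\|Dp-p\|+\sum_{a\in F}\rho(Da,a)+\bigl(\rho(Dp,Dq)-\rho(p,q)\bigr)^+.
\]
It is convex in $D$. It is u.s.c.\ in $(p,q)$, because $\rho$ is l.s.c.\ on
$K\times K$ and continuous on the range of $D$. Its last term is at most
$\rho(Dp,p)+\rho(Dq,q)$, and its first term is controlled by $\rho(Dp,p)$
through \eqref{eq:dominate}. Given a probability measure $\pi$ on $K\times K$,
apply \eqref{eq:mean} to the average of the two marginals of $\pi$ and the
point masses at the elements of $F$. We get $\inf_D\int V_D\,d\pi=0$.

The measures $\pi$ form a compact convex set, on which $\int V_D\,d\pi$ is
affine and u.s.c. The minimax theorem \cite{Fan53} therefore yields
\[
\inf_D\max_{p,q}V_D(p,q)=\inf_D\max_\pi\int V_D\,d\pi
=\max_\pi\inf_D\int V_D\,d\pi=0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:chain}
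There exist finite sets $L_n\subset\ex K$, continuous affine maps
$D_n,G_n:K\to\conv L_n$ and positive numbers $\eps_n,C_n$ such that
\begin{enumerate}
\item[(a)] $G_n=D_nG_{n+1}$, and $G_np\to p$ for all $p\in K$;
\item[(b)] $\rho(G_ne,e)\to0$ for all $e\in\ex K$;
\item[(c)] $\rho(D_np,D_nq)\le\rho(p,q)+\eps_n$;
\item[(d)] the total variation distance between $D_np$ and $D_nq$ is at most
$2^{-n}+C_n\rho(p,q)$, and $C_n\sum_{k>n}\eps_k\le2^{-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(a_i)$ be $\rho$-dense in $\ex K$. Suppose that $D_n$ and $C_n$ are
defined for $n<k$. Choose $\eps_k\le2^{-k}$ so small that, for all $n<k$, we
have $C_n\eps_k\le2^{-k}$ and
\[
\|p-q\|<\eps_k\implies\|D_n\cdots D_{k-1}p-D_n\cdots D_{k-1}q\|\le2^{-k}.
\]
Take $D_k$ from Lemma~\ref{lem:approx} for $\{a_1,\dots,a_k\}$ and $\eps_k$,
and then $C_k$ from \eqref{eq:dominate}. This gives (c) and (d).

As $k\to\infty$, the maps $D_n\cdots D_k$ converge uniformly to a map $G_n$
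with $\|G_np-p\|\le2^{1-n}$, which gives (a). Iterating (c) we get
$\rho(G_np,G_nq)\le\rho(p,q)+2^{1-n}$. For $i\le k$ we have
$\rho(D_kp,a_i)\le\rho(p,a_i)+2\eps_k$, so $\rho(G_na_i,a_i)\le2^{2-n}$ for
$i\le n$. Thus $\limsup_n\rho(G_ne,e)\le2\rho(e,a_i)$ for every $i$, and (b)
follows.
\end{proof}

\section{Assignments on thin simplices}

This section is devoted to the proof of our two main theorems.

\begin{thm}\label{thm:main}
For a simplex $K$ the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $K$ is thin;
\item[(2)] $K$ is the simplex of a topological dynamical system whose ergodic
measures have fewer than continuum many isomorphism types;
\item[(3)] $K$ is the simplex of a topological dynamical system whose ergodic
measures are all Bernoulli;
\item[(4)] for every ergodic automorphism $S$ of positive entropy, $K$ is the
simplex of a Cantor minimal system whose ergodic measures are all isomorphic
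to $S$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:bern}
Let $K$ be a simplex and let $h:\ex K\to(0,\infty]$. The assignment attaching
to each $e$ the Bernoulli shift of entropy $h(e)$ is realizable if and only if
$K$ is thin and $h$ extends to an admissible function on $K$. In this case it
is realized by a Cantor minimal system.
\end{thm}

We first construct some system with Bernoulli ergodic measures. Then we bring
its entropy below $h$, and finally we raise it to $h$.

\begin{lem}\label{lem:model}
Every thin simplex is the simplex of a Cantor minimal system whose ergodic
measures are all Bernoulli.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{lem:chain}. Let $(\tau_t)_{t\in\Z}$ be
independent nonnegative integer random variables with
$\mathbb P(\tau_t\ge n)=2^{-n}$. The times $t$ with $\tau_t\ge n$ are the left
ends of a partition of $\Z$ into \emph{$n$-intervals}. Each $n$-interval lies
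in a single $(n+1)$-interval, its \emph{parent}.

Fix $p\in K$ and $k\ge1$. Given $\tau$, label the $k$-intervals independently
by elements of $L_k$, with distribution $G_kp$. Then, successively for
$n=k-1,\dots,1$, label the $n$-intervals conditionally independently, each with
distribution $D_nc$, where $c$ is the label of its parent. Let $c_n(t)$ be the
label of the $n$-interval containing $t$. We obtain a stationary array with $k$
rows, whose entry in row $n$ and column $t$ is
\[
\bigl(1_{\{\tau_t\ge n\}},\,c_n(t)\bigr)\in\{0,1\}\times L_n.
\]
Denote its distribution by $\Phi_k(p)$. It is a factor of an i.i.d.\ process,
because each label can be drawn with the help of a uniform variable attached to
the left end of its interval.

Let $U$ be a cylinder depending on the first $k$ rows and on a finite interval
$I$ of columns, and let $k'\ge k$. If $\tau<k$ on $I$, then $I$ lies in one
$k$-interval. By (a), under $\Phi_{k'}(p)$ and given $\tau$, the label of this
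interval has distribution $G_kp$. It follows that
\[
\Phi_{k'}(p)\bigl(U\cap\{\tau<k\text{ on }I\}\bigr)
\]
does not depend on $k'$ and is a continuous affine function of $p$. The
discarded event has probability at most $|I|2^{-k}$. Hence the measures
$\Phi_k(p)$ converge on every cylinder, uniformly in $p$, to a shift-invariant
measure $\Phi(p)$ on arrays with infinitely many rows, and $\Phi$ is continuous
and affine. Under $\Phi(p)$ the label $c_n(0)$ has distribution $G_np$, so
$\Phi$ is injective by (a). The rule generating the lower labels from the
$k$-labels is expressed by identities between probabilities of cylinders, so it
remains valid for $\Phi(p)$.

Now let $e\in\ex K$ and $j<k$. We join the first $k$ rows of $\Phi(e)$, with
labels $c_n$, and $\Phi_k(e)$, with labels $c'_n$. Use the same intervals for
both arrays, and choose the two systems of $k$-labels conditionally
independently. Then go down the rows. For an $n$-interval whose parent has
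labels $(c,c')$, draw the pair of labels from a coupling of $D_nc$ and $D_nc'$,
independently for different intervals. For $n\ne j$ take a coupling which is
optimal for $\rho$, and for $n=j$ one which is optimal for total variation. The
resulting joining is stationary.

At time $0$ both $c_k$ and $c_k'$ have distribution $G_ke$, so
$\E\rho(c_k,c'_k)\le2\rho(G_ke,e)$. By (c), for $j<n<k$,
\[
\E\rho(c_n,c'_n)\le\E\rho(c_{n+1},c'_{n+1})+\eps_n.
\]
Therefore (d) gives
\[
\mathbb P(c_j\ne c'_j)\le2^{-j}+C_j\Bigl(2\rho(G_ke,e)+\sum_{n>j}\eps_n\Bigr),
\]
which by (b) is less than $3\cdot2^{-j}$ for large $k$. When $c_j=c'_j$, all
lower labels agree as well.

Thus for $i\le j$ the first $i$ rows of $\Phi(e)$ are within $\bar d$-distance
$3\cdot2^{-j}$ of a Bernoulli process. Letting $j\to\infty$ we see that they
form a Bernoulli process. As $i$ is arbitrary, $\Phi(e)$ is Bernoulli, and
Theorem~\ref{thm:face} applies.
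\end{proof}

In the next lemma the infimum of $h$ may be zero. For this reason the factor
map is only measurable.

\begin{lem}\label{lem:lower}
Let $(X,T)$ be a Cantor minimal system and let $h>0$ be an admissible function
on $\CM_T(X)$. There is an equivariant Borel map $\phi$ into the shift on
$\{0,1\}^{\Nat\times\Z}$, defined almost everywhere for every invariant
measure, with the following properties. The map $\mu\mapsto\phi\mu$ is
continuous and injective, no $\phi\mu$ is a point mass, and the entropy
$g(\mu)$ of $\phi\mu$ is a bounded u.s.c.\ function with $g\le h$.
\end{lem}

\begin{proof}
Let $h_k\nearrow h$ be as in the definition of admissibility. Choose locally
constant functions $\varphi_{k,m}$, $m\ge k$, such that
$\int\varphi_{k,m}\,d\mu$ decreases strictly to $h_k(\mu)$ as $m\to\infty$. Let
$U_1,U_2,\dots$ be all clopen subsets of $X$. Using a decreasing sequence of
clopen sets we cut the orbits into nested \emph{$m$-segments} of lengths at
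least $N_m$. Put $M_m=m2^{m^2}+1$. We take $N_m\ge m2^m$ so large that
\begin{enumerate}
\item[(i)] for $k<m$, the average of $\varphi_{k,m}$ over any $m$-segment is at
most that of $\varphi_{k,m-1}$;
\item[(ii)] $H(1/N_m)+M_m\log(N_m+1)/N_m\le2^{-m-1}$, where $H$ is the binary
entropy function.
\end{enumerate}
Let $v_{k,m}(x)$ be the average of $\varphi_{k,m}$ over the $m$-segment of $x$.
We claim that for every ergodic measure $e$,
\begin{equation}\label{eq:ae}
\lim_mv_{k,m}=h_k(e)\qquad e\text{-almost everywhere.}
\end{equation}
Indeed, $v_{k,m}=\E(\varphi_{k,m}|\CF_m)$, where the decreasing
$\sigma$-algebras $\CF_m$ consist of the Borel unions of $m$-segments. By (i),
$v_{k,m}\le\E(v_{k,m-1}|\CF_m)$. So $(v_{k,m})_m$ is a reversed submartingale
whose expectations decrease to $h_k(e)$, and it converges almost everywhere and
in $L^1$. For $k\le i\le m$ we have $v_{k,m}\le\E(\varphi_{k,i}|\CF_m)$, and
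the right side tends to $\int\varphi_{k,i}\,de$ by the ergodic theorem. Hence
the limit is at most $h_k(e)$ and has integral $h_k(e)$, which proves
\eqref{eq:ae}.

Let $J_m(x)$ be the least $j\le m$ with $\max_{k\le j}v_{k,m}(x)\ge2^{-j}$, and
let $J_m(x)=m$ if there is none. By the \emph{statistics} of a $0$--$1$ matrix
with $m$ rows we mean the numbers of occurrences in it of all matrices with $m$
rows and at most $m$ columns. We construct the array $\phi(x)$ in stages, and
every entry written carries a \emph{level}. At stage $m$ we do the following on
each $m$-segment.
\begin{enumerate}
\item Write row $m$. It consists of as many ones as the segment has visits to
$U_m$, followed by zeros. These entries receive level $m$.
\item Erase all entries of level smaller than $J_m$. Refill them in the
lexicographically first way which restores the statistics of the matrix formed
by the $m$ rows over the segment. The new entries receive level $J_m$.
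\end{enumerate}
The refilling is possible, since the erased entries provide one solution. Let
$\phi_m(x)$ be the array after stage $m$, with zeros in the remaining rows. The
map $\phi_m$ is continuous and equivariant.

Let $\zeta_m$ be the process which records, at the beginning of each
$m$-segment, the value of $J_m$ and the statistics. For a segment of length
$\ell$ there are at most $(\ell+1)^{M_m}$ possible records. By (ii), $\zeta_m$
has entropy at most $2^{-m-1}$ for every invariant measure. We observe that
\begin{itemize}
\item[$(*)$] after every stage, the positions, levels and values of the entries
of level at least $j$ are determined by the processes $\zeta_i$, $i\ge j$.
\end{itemize}
Before stage $j$ there are no such entries. At a stage $m\ge j$ the new row is
determined by $\zeta_m$. In a segment with $J_m<j$ the second operation neither
changes nor creates an entry of level at least $j$. In a segment with
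$J_m\ge j$ the surviving entries are known by induction, and together with the
statistics they determine the refilling. This proves $(*)$.

Fix an ergodic measure $e$. Since $h(e)>0$, we have $h_k(e)>2^{-k}$ for some
$k$. By \eqref{eq:ae} the sequence $J_m(x)$ is bounded for almost every $x$.
Each erasure raises the level of an entry to some $J_m$, so every entry changes
only finitely many times. Thus $\phi=\lim\phi_m$ exists almost everywhere. Let
$j_0$ be the least positive integer with $2^{-j_0}\le h(e)$. By \eqref{eq:ae},
any value $j$ taken infinitely often by $J_m(x)$ satisfies $h_j(e)\ge2^{-j}$,
so $j\ge j_0$. Hence all entries eventually have level at least $j_0$, and
$(*)$ gives
\[
g(e)\le\sum_{i\ge j_0}2^{-i-1}=2^{-j_0}\le h(e).
\]

Stage $m$ preserves the statistics inside the $m$-segments. So on a cylinder
depending on the first $m-1$ rows and on $m$ consecutive columns, the measures
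$\phi_m\mu$ and $\phi_{m-1}\mu$ differ by at most $m/N_m\le2^{-m}$. Therefore
$\mu\mapsto\phi\mu$ is continuous. The symbol $1$ has probability exactly
$\mu(U_m)$ in row $m$. This gives injectivity and excludes point masses.

The entries in the rows $j,j+1,\dots$ always have level at least $j$, so these
rows have joint entropy at most $2^{-j}$. Consequently $g$ is the uniform limit
of the entropies of the first $j$ rows, and it is bounded, affine and u.s.c. By
(S1), the inequality $g\le h$ passes from ergodic measures to all invariant
measures.
\end{proof}

The remaining two lemmas are close in spirit to the constructions of
\cite{DS03}. We prove them because we must control isomorphism types as well as
entropy.

\begin{lem}\label{lem:series}
Let $h$ be admissible on a simplex $K$, and let $g\le h$ be bounded, affine and
u.s.c. Then $h-g=\sum_{s\ge1}u_s$, where the $u_s$ are affine u.s.c.\ functions
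with values in $[0,\frac12]$.
\end{lem}

\begin{proof}
Let $h_k\nearrow h$ as before. By (S4) the functions
$p\mapsto\int\max\{g,h_k\}\,d\xi_p$ are bounded, affine and u.s.c. They
dominate $g$ and increase to $h$. So it suffices to decompose $v-u$, where
$u\le v$ are bounded, affine and u.s.c.

Choose strictly decreasing sequences $f_n\to u$ and $f'_n\to v$ in $A(K)$. By
compactness, after passing to a subsequence of $(f_n)$ we have $f_n\le f'_n$.
Put $w_{1,1}=f'_1-f_1$. Suppose that $f'_n-f_n=\sum_{k\le n}w_{k,n}$ with
nonnegative terms in $A(K)$. Then
\[
0\le f'_{n+1}-f_{n+1}\le\sum_{k\le n}w_{k,n}+(f_n-f_{n+1}).
\]
By (S3), $f'_{n+1}-f_{n+1}=\sum_{k\le n+1}w_{k,n+1}$, where
$0\le w_{k,n+1}\le w_{k,n}$ for $k\le n$ and
$0\le w_{n+1,n+1}\le f_n-f_{n+1}$. The limits $w_k=\lim_nw_{k,n}$ are affine
and u.s.c. For $k\ge2$ the terms $w_{k,n}$ are dominated by the summable
sequence $f_{k-1}-f_k$, so $\sum_kw_k=v-u$. It remains to divide each $w_k$
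into sufficiently many equal parts.
\end{proof}

\begin{lem}\label{lem:raise}
Let $(X,T)$ be a Cantor minimal system, and let
$u_s:\CM_T(X)\to[0,\frac12]$, $s\ge1$, be affine and u.s.c. There is a
continuous affine injection $\Phi$ of $\CM_T(X)$ into the invariant measures on
$X\times\{0,1\}^{\Nat\times\Z}$ such that $\Phi(\mu)$ is a factor of the
product of $\mu$ with an i.i.d.\ process, and the entropy of $\Phi(\mu)$ equals
that of $\mu$ plus $\sum_su_s(\mu)$.
\end{lem}

\begin{proof}
Fix $s$. Choose locally constant functions $\varphi_i$ whose integrals are less
than $1$ and decrease strictly to $u_s$. We construct clopen sets
$X=A^s_0\supset A^s_1\supset\cdots$ such that, for all $i\ge1$ and all $\mu$,
\[
\int\varphi_{i+1}\,d\mu<\mu(A^s_i)<\int\varphi_i\,d\mu.
\]
Given $A^s_{i-1}$, put $\psi=(\varphi_i+\varphi_{i+1})/2$. Then
$0<\int\psi\,d\mu<\mu(A^s_{i-1})$ for all $\mu$. Cut the orbits into segments
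of length at least $N$. For large $N$ the sum $\Sigma$ of $\psi$ over a segment
lies between $0$ and the number of visits of the segment to $A^s_{i-1}$. Let
$A^s_i$ consist of the first $\lfloor\Sigma\rfloor$ of these visits in each
segment. Then $|\mu(A^s_i)-\int\psi\,d\mu|\le1/N$, which suffices for large
$N$. The closed set $A^s=\bigcap_iA^s_i$ satisfies $\mu(A^s)=u_s(\mu)$.

Enumerate the sets $A^s_{i-1}\setminus A^s_i$, for all $s$ and $i$, as
$R_1,R_2,\dots$, and let $s(n)$ be the index $s$ belonging to $R_n$. Let $x$
have distribution $\mu$, and let $z^0$ be an array of independent fair bits,
independent of $x$. We obtain $z^n$ from $z^{n-1}$ by writing $w_n(T^tx)$ in
row $s(n)$ and column $t$ whenever $T^tx\in R_n$. Here $w_n:X\to\{0,1\}$ is a
continuous function chosen below. No entry is overwritten twice, so $z^n$
converges to an array $z$. Let $\Phi(\mu)$ be the distribution of $(x,z)$.

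Choose inductively refining clopen partitions $\CP_n$, with diameters tending
to zero, such that $R_1,\dots,R_n$ and $w_1,\dots,w_{n-1}$ are
$\CP_n$-measurable. Consider the joint distribution of the $\CP_n$-name and the
$w_n$-name over $[-n,n]$. We require it to be, for every $\mu$, within $2^{-n}$
in total variation of the product of its first marginal with the uniform
distribution. To achieve this, cut the orbits into very long segments. By
Chebyshev's inequality, whatever the $\CP_n$-name of a long segment is, a
random $0$--$1$ word of the same length has the corresponding property for
empirical frequencies with high probability and with arbitrarily small error.
Choose one such word for each name, and let $w_n$ read it. The windows crossing
the ends of the segments contribute an arbitrarily small error.

Overwriting by fresh fair bits would not change the distribution of
$(x,z^{n-1})$. Hence step $n$ changes the joint distribution of the
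$\CP_n$-name and the array over $[-n,n]$ by at most $2^{-n}$. The distribution
of $(x,z^n)$ is continuous and affine in $\mu$, so the same is true of
$\Phi(\mu)$. The first marginal of $\Phi(\mu)$ is $\mu$, so $\Phi$ is
injective. Given $x$, the entries of $z$ in the positions $(s,t)$ with
$T^tx\in A^s$ are independent fair bits, and the other entries are determined.
So the entropy relative to $x$ is $\sum_s\mu(A^s)$.
\end{proof}

The main theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:bern}]
Every Bernoulli system is a factor of the one of infinite entropy. So thinness
is necessary by Lemma~\ref{lem:necessary}, and we know that entropy functions
are admissible.

Conversely, let $K$ be thin and let $h$ be admissible. By (S1), $h$ is positive
on all of $K$. Apply Lemma~\ref{lem:lower} to the system of
Lemma~\ref{lem:model}. The measures $\phi e$ are nontrivial factors of
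Bernoulli systems. So Theorem~\ref{thm:face} provides a Cantor minimal system
with simplex $K$, Bernoulli ergodic measures, and a bounded u.s.c.\ entropy
function $g\le h$. Decompose $h-g$ by Lemma~\ref{lem:series}, and apply
Lemma~\ref{lem:raise} to this system. Each resulting measure $\Phi(e)$ is a
factor of a Bernoulli system and has entropy $h(e)$, so it is the required
Bernoulli shift. Another application of Theorem~\ref{thm:face} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:necessary}, each of (2) and (3) implies (1). Clearly (4)
implies both (2) and (3). Assume (1), and write $S\cong S'\times B$ with $B$
Bernoulli. Theorem~\ref{thm:bern} gives a Cantor minimal system $(X,T)$ with
simplex $K$ whose ergodic measures are all isomorphic to $B$. Represent $S'$ by
a shift-invariant measure $\nu$ on $\{0,1\}^{\Nat\times\Z}$. The map
$\mu\mapsto\nu\times\mu$ is a continuous affine injection of $\CM_T(X)$, and it
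sends every ergodic measure to a copy of $S$. Theorem~\ref{thm:face} yields
(4).
\end{proof}

\section{Rank on the Poulsen simplex}

Up to affine homeomorphism there is only one simplex with more than one point
and with dense extreme points, the \emph{Poulsen simplex} \cite{LOS78}. Two
ergodic automorphisms are \emph{Kakutani equivalent} if they have isomorphic
induced transformations. The periodic ones form one class and the aperiodic
loosely Bernoulli ones form three. Every ergodic system of finite rank is
periodic or loosely Bernoulli of entropy zero \cite{ORW82}.

In this section we assume that $T$ is a homeomorphism. For a continuous map one
passes to the natural extension, which changes neither the simplex nor the rank
function (see \cite{DGH}).

\begin{thm}\label{thm:poulsen}
Suppose that a closed face $K$ of $\CM_T(X)$ is a Poulsen simplex. Then $\ex K$
contains a Cantor set which meets every Kakutani class in an at most countable
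set. In particular, all but countably many of its members are not loosely
Bernoulli and have infinite rank.
\end{thm}

For the proof we need a lower semicontinuous variant of Feldman's
$\bar f$-distance. On the compact space
\[
Z=X\times X\times\{(1,1),(1,0),(0,1)\}^{\Z}
\]
consider the map $(x,y,\omega)\mapsto(T^\kappa x,T^{\kappa'}y,\sigma\omega)$,
where $\sigma$ is the shift and $(\kappa,\kappa')=\omega_0$ is called the
\emph{step}. Let $\lambda$ be a finite invariant measure on $Z$. Let $\mu$ be
the first marginal of $\kappa\lambda$, and $\nu$ the second marginal of
$\kappa'\lambda$. Both are $T$-invariant, because
$\varphi(T^\kappa x)-\varphi(x)=\kappa\,(\varphi(Tx)-\varphi(x))$. We say that
$\lambda$ \emph{matches} $\mu$ with $\nu$. Its \emph{cost} is the integral of
the function equal to $d(x,y)$ when the step is $(1,1)$, and to $1$ otherwise.
Here $d\le1$ is a metric on $X$.

\begin{defn}
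For finite invariant measures $\mu,\nu$, let $F(\mu,\nu)$ be the least cost of
matching $\mu$ with $\nu$. For $p,q\in\CM_T(X)$ put
\[
f(p,q)=\min_{0\le s\le1}F\bigl(sp,(1-s)q\bigr).
\]
\end{defn}

Matchings exist, since we may use the constant steps $(1,0)$ for $\mu$ and
$(0,1)$ for $\nu$. Their mass is at most $\mu(X)+\nu(X)$. By compactness the
minima are attained, and $F$ and $f$ are l.s.c. The function $F$ is symmetric
and positively homogeneous. It satisfies $F(\mu,\nu)\ge|\mu(X)-\nu(X)|$, and it
vanishes exactly when $\mu=\nu$. So $f$ is symmetric, has values in $[0,1]$,
vanishes exactly on the diagonal, and $F(sp,tq)\ge(s+t)f(p,q)$ for $s,t\ge0$.

\begin{lem}\label{lem:split}
Let $a_1,\dots,a_M$ be distinct ergodic measures, and likewise
$b_1,\dots,b_N$.
\begin{enumerate}
\item[(a)] If $p\in\conv\{a_i\}$ and $q\in\conv\{b_j\}$, then
$f(p,q)\ge\min_{i,j}f(a_i,b_j)$.
\item[(b)] If $M\ge2$, $p=\frac1M\sum_ia_i$ and
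$\alpha=\min_{i\ne j}f(a_i,a_j)$, then $f(p,a_j)\ge\alpha-2/M$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition $X$ into invariant Borel sets $X_i$ carrying the $a_i$, and also into
invariant Borel sets $Y_j$ carrying the $b_j$. Restrict a matching of $sp$ with
$(1-s)q$ to the invariant set $\{x\in X_i,\ y\in Y_j\}$. By ergodicity, this
piece matches a multiple of $a_i$ with a multiple of $b_j$. The masses of all
these multiples add up to $1$, which proves (a).

In (b) the pieces match $\frac sMa_i$ with $t_ia_j$, where $\sum_it_i=1-s$. For
$i\ne j$ the cost is at least $\alpha(\frac sM+t_i)$. For $i=j$ it is at least
$t_j-\frac sM\ge\alpha(\frac sM+t_j)-\frac2M$. Summing over $i$ gives (b).
\end{proof}

\begin{lem}\label{lem:kakutani}
Let $\beta>0$. A family of mutually Kakutani equivalent ergodic measures, with
$f>\beta$ for every pair of distinct members, is at most countable.
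\end{lem}

\begin{proof}
Fix an automorphism $(\Omega,m,S)$ in the common class. For a member $\mu$ of
the family, let $\theta:A\to B$ be an isomorphism between the transformations
induced on sets $A\subset\Omega$ and $B\subset X$. For $z\in A$ let $r(z)$ be
the return time of $\theta z$ to $B$, and put $r=0$ outside $A$. Let $\phi(z)$
be the image under $\theta$ of the first of the points $z,Sz,\dots$ which lies
in $A$. Then $0<\int r\,dm<\infty$, and
\[
\phi(Sz)=T^{r(z)}\phi(z),\qquad
\int\sum_{0\le l<r(z)}\delta_{T^l\phi(z)}\,dm(z)=\Bigl(\int r\,dm\Bigr)\mu.
\]
Suppose that the family is uncountable. By separability there are members $\mu$
and $\mu_n\ne\mu$ whose data satisfy $r_n\to r$ in $L^1(m)$ and
$\phi_n\to\phi$ in measure.

Build the tower over $S$ with height function $\max\{r,r_n\}$, skipping the
points of height zero. To the point at height $l\ge0$ over $z$ attach the pair
\[
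\bigl(T^{\min\{l,r(z)\}}\phi(z),\ T^{\min\{l,r_n(z)\}}\phi_n(z)\bigr)
\]
and the step $(1_{\{l<r(z)\}},1_{\{l<r_n(z)\}})$. This maps the tower
equivariantly into $Z$. The image of the tower measure matches
$(\int r\,dm)\mu$ with $(\int r_n\,dm)\mu_n$, at cost
\[
\int\Bigl(|r-r_n|+\sum_{0\le l<\min\{r,r_n\}}d(T^l\phi,T^l\phi_n)\Bigr)\,dm.
\]
The cost tends to zero by dominated convergence. So $f(\mu,\mu_n)\to0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poulsen}]
For $\alpha>0$, call a point $p\in K$ \emph{$\alpha$-wild} if it is the limit
of a sequence $(b_n)$ in $\ex K$ with $f(b_n,b_{n'})>\alpha$ for all $n\ne n'$.
We first observe that
\begin{itemize}
\item[$(**)$] if $p$ is a convex combination of $a_1,\dots,a_M\in\ex K$, and
$f(p,a_j)>\alpha$ for all $j$, then $p$ is $\alpha$-wild.
\end{itemize}
Indeed, by lower semicontinuity, every $b\in\ex K$ close enough to $p$
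satisfies $f(b,a_j)>\alpha$ for all $j$. Then $f(b,p)>\alpha$ by
Lemma~\ref{lem:split}(a), and so $f(b,b')>\alpha$ for all $b'$ close enough to
$p$. As $\ex K$ is dense, the sequence $(b_n)$ can be chosen inductively.

By $(**)$, the midpoint $p_\emptyset$ of two distinct extreme points is
$2\beta$-wild for some $\beta>0$. Put $\alpha_n=\beta(1+2^{-n})$. Let $Q_n$ be
the closed set of midpoints of pairs $q,q'\in K$ with $\|q-q'\|\ge2^{-n}$. For
each binary word $w$ of length $n$ we will define an $\alpha_n$-wild point
$p_w$ and an open neighborhood $V_w$ of it in $K$. We begin with
$V_\emptyset=K$.

Given $p_w$ and $V_w$, choose $M\ge2$ with $2/M\le\alpha_n-\alpha_{n+1}$. Take
two disjoint groups of $M$ terms of a sequence witnessing that $p_w$ is
$\alpha_n$-wild, and let $p_{w0}$ and $p_{w1}$ be their averages. By
Lemma~\ref{lem:split}(b) and $(**)$ both points are $\alpha_{n+1}$-wild, and by
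Lemma~\ref{lem:split}(a) we have $f(p_{w0},p_{w1})>\beta$. If the groups lie
far enough along the sequence, they span faces of diameter less than $2^{-n}$
contained in $V_w$. Both points then belong to $V_w\setminus Q_n$. Choose open
neighborhoods $V_{w0}$ and $V_{w1}$ of diameter less than $2^{-n}$, with
closures in $V_w\setminus Q_n$, such that $f>\beta$ on $V_{w0}\times V_{w1}$.

The sets $V_w$ determine a Cantor set. It misses every $Q_n$, so it consists of
extreme points, and $f>\beta$ for any two distinct points of it. Now apply
Lemma~\ref{lem:kakutani}.
\end{proof}

Comparing Theorems \ref{thm:main} and \ref{thm:poulsen} we obtain:

\begin{cor}
A simplex which has the Poulsen simplex as a closed face is not thin.
\end{cor}

We turn to the two questions of \cite{DGH}. A function
$r:K\to\Nat\cup\{\infty\}$ obeys the \emph{additive rule} if $r(p)$ is the sum
of the values of $r$ at the atoms of $\xi_p$ when $\xi_p$ is finitely
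supported, and $r(p)=\infty$ otherwise. The second question asks whether every
LU function obeying this rule is a rank function.

\begin{cor}
On the Poulsen simplex, the function $r$ which equals $1$ at the extreme points
and obeys the additive rule is of class LU. It is not the rank function of any
topological dynamical system.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:poulsen}, $r$ is not a rank function. We claim that
$r(p)>k$ if and only if $p$ is the average of $k+1$ affinely independent
points. If $r(p)\le k$, then $p$ lies in a face of dimension less than $k$. If
$r(p)>k$, then $\xi_p$ splits into $k+1$ nonzero mutually singular parts. So
$p$ is relatively interior to a $k$-dimensional simplex in $K$, and it is the
centroid of a smaller one. This proves the claim.

The affinely independent tuples form an open, hence $\sigma$-compact, subset of
$K^{k+1}$. Thus each set $\{r>k\}$ is of type $F_\sigma$, and
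$r=1+\sum_{k\ge1}1_{\{r>k\}}$ is of class LU.
\end{proof}

\begin{rem}
The first question of \cite{DGH} asks whether the additive extension of an LU
function on $\ex K$ is of class LU on $K$. It need not be. In
Example~\ref{ex:comb} put $r=3$ on the irrationals and $r=1$ at the points
$x_i^\pm$. This function is u.s.c.\ on $\ex K$. On the compact set
$[0,1]\times\{0\}$ its additive extension equals $3$ at the irrationals and $2$
at the rationals. So $\{r>2\}$ is not of type $F_\sigma$.
\end{rem}

\section{Open Questions}

Thinness decides the realizability of constant assignments of positive entropy
and, together with admissibility, that of all Bernoulli assignments. The proof
of Lemma~\ref{lem:model} relies on drawing the labels at random, and we have no
substitute for this in entropy zero. The following questions remain.
\begin{enumerate}
\item Is every constant aperiodic assignment of entropy zero, for instance an
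odometer, realizable on every thin simplex?
\item Which simplices occur for systems whose ergodic measures all have finite
rank? By Theorem~\ref{thm:poulsen} they have no closed Poulsen face. Must they
be thin?
\item Does every simplex which is not thin have a closed Poulsen face?
\end{enumerate}

\end{document}
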